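\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{asp}{Assumption}
\newtheorem{defn}{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\mP}{\mathbb P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact cost of dimension in interactive locally private\\ network change point localisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the localisation of multiple change points in a sequence of $n_1\times n_2$ bipartite networks under sequentially interactive node local differential privacy. For privacy levels $\alpha\le1$, we determine up to absolute constants the signal-to-noise condition that guarantees a prescribed accuracy. The phase transition is at $\sqrt{n_1L}+L\log^2(e+n_1n_2/L)$, where $L$ is of the order of the logarithm of the maximal number of segments. Thus interaction cannot remove the dependence on $n_2$, and neither of the two bounds of Li, Berrett and Yu (2022) is tight. Our bounds continue to match for large $\alpha$, except in one regime of very weak privacy and coarse accuracy. We also obtain the minimax localisation rate, for every $\alpha$ and with no logarithmic gap, under edge privacy and under node privacy with $n_2$ at most polynomial in $n_1/L$.
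\end{abstract}

\section{Introduction}

A service that records which users interact with which products generates a sequence of bipartite networks. An analyst may want to know when the pattern of interactions changed, while the users may only be willing to release randomised versions of their records. Li, Berrett and Yu \cite{LBY} formulated this problem under local differential privacy (LDP), building on the non-private theory of \cite{WYR}.

Consider $T$ networks with $n_1$ users, $n_2$ products, sparsity $\rho$, normalised jump size $\kappa_0$ and spacing $\Delta$. For $\alpha<1$ the relevant signal-to-noise ratio is $S\asymp\kappa_0^2\rho^2n_1\Delta\alpha^2$. Under node LDP, Lemma 2 and Theorem 4 of \cite{LBY} state that consistent localisation is impossible if $S\lesssim\sqrt{n_1}$, and possible if
\begin{equation}\label{old}
S\gtrsim\max\{\sqrt{n_1n_2},\,n_2\}\log^{2+\xi}(Tn_1n_2)
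\end{equation}
for some $\xi>0$. Closing this gap was left as an open problem.

Shared randomness and interaction are known to reduce the cost of dimension in locally private testing of discrete distributions \cite{ACFT,BB}. For dense changes in a $p$-dimensional Gaussian mean, the non-private detection boundary is $\sqrt{p\log(T/\Delta)}+\log(T/\Delta)$ \cite{PCV}. It is therefore tempting to expect this boundary here, with $p=n_1$ and no dependence on $n_2$. We show that this is false and identify the missing term. Other work on LDP change points treats online detection \cite{BY}, or a single change between two known distributions \cite{YCSG}. Our contributions are as follows.

$\bullet$ We prove a lower bound that grows like $\log^2n_2$ and holds for all sequentially interactive mechanisms (Theorem~\ref{thm:low}). Its proof shows that unknown dependence within rows prevents any mechanism from doing much better than sampling individual columns.

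$\bullet$ We give a mechanism that samples columns at several scales, and a polynomial-time estimator, which together attain this bound up to an absolute constant (Theorem~\ref{thm:up}). The match holds jointly in the dimensions, the number of segments, the accuracy and the confidence level.

$\bullet$ We allow every $\alpha>0$. Under edge LDP, and under node LDP for networks that are not too unbalanced, we find the minimax localisation rate (Corollaries~\ref{cor:node} and \ref{cor:edge}). It has the non-private order exactly when $e^\alpha/(e^\alpha-1)^2\lesssim\rho$.

\medskip\noindent\textbf{Notation}\quad We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_{\rm F}$ for the Frobenius norm and $\preceq$ for the semidefinite order. The constants $C,C'$, and those implicit in $\lesssim$ and $\asymp$, are absolute and may change between lines. The affinity of two distributions is $\int\sqrt{dP\,dP'}$.

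\subsection{Problem setup}

We use the bipartite model of \cite{LBY}.

\begin{asp}\label{asp}
The rows $A_i(t)\in\{0,1\}^{n_2}$, $i\le n_1$, $t\le T$, are independent. The entries of $\Theta(t)=\E A(t)$ are at most $\rho\in(0,1]$. There are integers $1=\eta_0<\eta_1<\dots<\eta_{K+1}=T+1$, with consecutive differences at least $\Delta$, such that $\Theta$ is constant on each $[\eta_k,\eta_{k+1})$ and
\[
\|\Theta(\eta_k)-\Theta(\eta_k-1)\|_{\rm F}\ge\kappa_0\rho\sqrt{n_1n_2},\qquad k=1,\dots,K.
\]
\end{asp}

Let $\mathcal P$ be the class of these distributions, with $K$ unknown. As in \cite{LBY}, only the mean is required to be piecewise constant. The dependence within a row is arbitrary and may vary with time.

Throughout, $T\ge3\Delta$, the accuracy $\epsilon$ is an integer in $[1,\Delta/20]$, and the error probability is $\beta\in(0,10^{-3}]$. Put
\[
R=\frac\Delta\epsilon,\qquad L=\log\frac{T}{\Delta\beta},\qquad H=\log\Big(e+\frac{n_1n_2}L\Big).
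\]

\section{Network local differential privacy}

\begin{defn}[Node $\alpha$-LDP \cite{LBY}]\label{def}
The rows are processed in order of $t$, and then of $i$. Row $A_i(t)$ is replaced by a release $Z_i(t)\sim Q_i^{(t)}(\cdot\mid A_i(t),z)$, where $z$ consists of all earlier releases. The mechanism $Q$ is node $\alpha$-LDP if $Q_i^{(t)}(\cdot\mid x,z)\le e^\alpha Q_i^{(t)}(\cdot\mid x',z)$ for all $i,t,z$ and all $x,x'\in\{0,1\}^{n_2}$.
\end{defn}

In the edge LDP model of \cite{LBY}, the matrices are symmetric of order $n$ and the jumps have Frobenius norm at least $\kappa_0\rho n$. The entries on and above the diagonal are independent and are privatised one at a time. This is Definition~\ref{def} applied to $n(n+1)/2$ rows of length one.

We study the minimax probability of failure
\[
\mathcal R(\epsilon)=\inf_Q\inf_{\widehat\eta}\sup_{P\in\mathcal P}\mP_{P,Q}\Big(\widehat K\ne K\ \text{ or }\ \max_k|\widehat\eta_k-\eta_k|\ge\epsilon\Big).
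\]
The privacy level enters through
\[
s_\alpha=\frac{e^\alpha}{(e^\alpha-1)^2},\qquad \sigma^2=\rho+s_\alpha,\qquad \gamma=\log\frac{\sigma^2}{s_\alpha},\qquad S=\frac{\kappa_0^2\rho^2n_1\Delta}{\sigma^2}.
\]
For $\alpha\le1$ we have $\sigma^2\asymp\alpha^{-2}$ and $\gamma<1$. We shall compare $S$ with the sum of
\[
\Phi=\sqrt{n_1LR}+LR\qquad\text{and}\qquad\Psi=\frac{LRH}{\min\{1+\gamma,H\}\,\log(1+R/H)}.
\]

\section{Fundamental limits in change point localisation}\label{sec:low}

The first bound does not involve $n_2$. It extends the infeasibility regime of \cite{LBY} to all accuracies, numbers of segments and privacy levels.

\begin{lemma}\label{lem:low}
There is an absolute constant $c_0>0$ such that $\mathcal R(\epsilon)>\beta$ whenever $\kappa_0\le1/2$ and $S\le c_0\Phi$. This holds for every $\alpha>0$, and also for unprivatised data with $\sigma^2=\rho$.
\end{lemma}

The second bound gives the cost of the columns.

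\begin{thm}\label{thm:low}
There is an absolute constant $c_1>0$ with the following property. Fix $n_1,n_2,\rho,\alpha,\beta$ and the ratios $T/\Delta$ and $R$. Suppose that $\gamma\le H/2$ or $R\ge H$, which is always the case when $\alpha\le1$. Then, for all sufficiently large $\Delta$,
\[
S\le c_1(\Phi+\Psi)\quad\Longrightarrow\quad\mathcal R(\epsilon)>\beta.
\]
\end{thm}

For $\alpha\le1$, $T=3\Delta$ and $R=20$, the construction has a single change point, and it shows that $S\gtrsim\log^2n_2$ is necessary. Hence no signal-to-noise condition free of $n_2$ can be sufficient under Assumption~\ref{asp}.

The proof treats the dependence within rows as a nuisance parameter, which is allowed to move while the mean stays fixed. Once it is integrated out, the information about the mean is dominated by a diagonal matrix of small trace. One factor $H$ arises because this trace must be shared between the possible sparsity levels of the change. The other is the cost of finding the entries that changed.

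\section{Optimal private network change point algorithms}\label{sec:up}

\subsection{Bipartite node $\alpha$-LDP}

The mechanism combines randomised response \cite{W} with subsampling at geometrically spaced rates, a device from streaming algorithms \cite{IW}. Let
\[
r=\lceil1+R/H\rceil,\quad m=\max\{1,\lfloor L/n_1\rfloor\},\quad J=\min\{h\ge1:mr^h\ge n_2\},\quad b=\min\{J,1+\lfloor\gamma/2\rfloor\},
\]
and set $m_0=1$, $m_h=mr^h$ for $1\le h<J$, and $m_J=n_2$.

\medskip\noindent\textbf{Privacy mechanism.} Each user $i$ acts independently as follows.
\begin{enumerate}
\item Create $m_h$ \emph{cells} at each level $h=0,\dots,J$, each pointing to a column. The cells at level $J$ list all columns. The other cells point to independent uniform columns. Publish this list as part of $Z_i(1)$.
\item At each time $t$, toss a fair coin. On heads, select the cell at level $0$. On tails, make $b$ independent selections, each time choosing a uniform level in $\{1,\dots,J\}$ and then a uniform cell at that level. Publish the selection.
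\item Read the $k\in\{1,b\}$ entries of $A_i(t)$ to which the selected cells point. Release them with probability $(e^\alpha-1)/(e^\alpha-1+2^k)$. Otherwise release $k$ independent fair bits.
\end{enumerate}
Steps 1 and 2 do not use the data, and the likelihood ratios in Step 3 are at most $e^\alpha$. The mechanism is therefore node $\alpha$-LDP. Its only interaction is that users keep their lists over time.

Each released bit $y$ is wrong with probability $q_k=2^{k-1}/(e^\alpha-1+2^k)$, and we replace it by the unbiased value $X=(y-q_k)/(1-2q_k)$. The expected number of selections of a cell $c$ at a given time is $\pi_c=1/2$ at level $0$, and $\pi_c=b/(2Jm_h)$ at level $h\ge1$. With the absolute constant $C_*$ of Lemma~\ref{lem:mgf}, put
\[
Y_c(t)=\frac{\text{sum of the values $X$ for cell $c$ at time $t$}}{C_*\sigma\sqrt{\pi_c}},\qquad B_c=\frac{\rho\sqrt{\pi_c}}{C_*\sigma}.
\]
Give a cell \emph{load} $1/m_h$ if it is at level $h\ge1$, and load zero at level $0$. A vector $w$ indexed by the cells is \emph{admissible} if $|w_c|\le B_c$ for all $c$ and its support has total load at most $2$ in each row. Let
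\[
\ell=\lfloor\Delta/20\rfloor,\qquad\tau^2=4096H/\ell,\qquad\theta=\tfrac1{16}\min\{1,\sqrt{LR/n_1}\}.
\]
Let $\mathcal W$ be the set of admissible vectors with entries in $\{0,\pm\tau,\pm2\tau,\pm4\tau,\dots\}$.

\medskip\noindent\textbf{Estimator.} As in \cite{WS}, we estimate a direction and then solve a univariate problem. For an integer interval $I=[t_0,t_1]$, write $I^+=[t_0-2\ell,t_1+2\ell]$ and proceed as follows.
\begin{enumerate}
\item Let $D'$ be the average of $Y$ over $[t_1+\ell,t_1+2\ell)$ minus its average over $[t_0-2\ell,t_0-\ell)$. For cells at level $0$, let $w^0_c$ be $\theta D'_c$ clipped to $[-B_c,B_c]$. Set $w_c^0=0$ at the other levels.
\item Let $\bar Y_-$ and $\bar Y_+$ be the averages of $Y$ over $[t_0-\ell,t_0)$ and $[t_1,t_1+\ell)$, and let $D=\bar Y_+-\bar Y_-$. Compute
\[
V_I=\max_{w\in\mathcal W\cup\{w^0\}}\big\{\ip wD-\|w\|^2/2\big\}
\]
and a maximiser $\widehat w$.
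\item Let $\widehat\eta_I$ minimise $\sum_{t=t_0}^{s-1}\ip{\widehat w}{Y(t)-(\bar Y_++\bar Y_-)/2}$ over $s\in I$.
\end{enumerate}
Now consider the intervals $I_k=[k\ell,(k+1)\ell]$ with $(I_k^+)^+\subset[1,T]$. Whenever $V_{I_k}>192L/\ell$, record $\widehat\eta_{I_k^+}$. Output a maximal subset of the recorded points with pairwise distances at least $\Delta/2$.

The maximisation over $\mathcal W$ is a knapsack problem in each row. Its loads have a common denominator at most $n_2^2$, so dynamic programming solves it in polynomial time. The procedure uses $\Delta$ and $\rho$, but neither $\kappa_0$ nor $K$.

\begin{thm}\label{thm:up}
There is an absolute constant $C_0$ such that the following holds for every $\alpha>0$. Under Assumption~\ref{asp}, if
\begin{equation}\label{snr}
S\ge C_0(\Phi+\Psi),
\end{equation}
then, with probability at least $1-\beta/2$, the output satisfies $\widehat K=K$ and $\max_k|\widehat\eta_k-\eta_k|<\epsilon$.
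\end{thm}

In the range covered by Theorem~\ref{thm:low}, condition \eqref{snr} is thus, up to a constant, the weakest signal-to-noise condition that is valid for all $\Delta$. Taking $\alpha\le1$ and $R\asymp1$ gives the phase transition
\[
\kappa_0^2\rho^2n_1\Delta\alpha^2\asymp\sqrt{n_1L}+L\log^2\Big(e+\frac{n_1n_2}L\Big),
\]
to be compared with \eqref{old}. If $\Delta$ and the ratio of the two sides diverge, letting $R\to\infty$ and $\beta\to0$ slowly gives consistent estimators.

Some restriction on $\Delta$ in Theorem~\ref{thm:low}, or equivalently on $\kappa_0$, is unavoidable. Each user can first keep only $\lceil16L/(\kappa_0^2n_1)\rceil$ independent uniform columns. By the Chernoff bound \eqref{chernoff}, a given jump then retains normalised size at least $\kappa_0/\sqrt2$ with probability at least $1-e^{-2L}$. Applying Theorem~\ref{thm:up} to these columns replaces $H$ by a quantity at most $\log(e+n_1/L+16\kappa_0^{-2})$.

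For networks that are not too unbalanced, we need no restriction on $\Delta$ or $\alpha$.

\begin{cor}\label{cor:node}
Suppose that $\kappa_0\le1/2$ and $n_2\le(2+n_1/L)^a$ for some $a\ge0$. Let
\[
\epsilon^*=\frac{L\sigma^2}{\kappa_0^2\rho^2n_1}\Big(1+\frac{\sigma^2}{\kappa_0^2\rho^2\Delta}\Big).
\]
For every $\alpha>0$, we have $\mathcal R(\epsilon)\le\beta$ if $\epsilon\ge C_a\epsilon^*$, and $\mathcal R(\epsilon)>\beta$ if $\epsilon\le c_2\epsilon^*$. Here $C_a$ depends only on $a$, and $c_2>0$ is absolute.
\end{cor}

In this setting the non-private rate is already attained at $\alpha=1+\log(1/\rho)$, although each release protects $n_2$ edges.

\subsection{Edge $\alpha$-LDP}

When $n_2=1$, the mechanism is ordinary randomised response with data-independent labels.

\begin{cor}\label{cor:edge}
In the edge LDP model with $\kappa_0\le1/2$, the conclusions of Corollary~\ref{cor:node} hold for every $\alpha>0$, with absolute constants and with $n^2$ in place of $n_1$.
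\end{cor}

For $\alpha<1$, Theorem 3 of \cite{LBY} requires $\kappa_0^2\rho^2n\Delta\alpha^2\gtrsim\log^{2+\xi}T$. Corollary~\ref{cor:edge} shows that the exact order of the right-hand side is $\sqrt L+L/n$. Apart from logarithms, the relative error $\epsilon^*/\Delta$ is the square of the one in that theorem.

\section{Conclusion}

The table summarises the conditions on $S$ for $\alpha<1$ and $R\asymp1$, with $n^2$ in place of $n_1$ in the edge case.
\begin{center}
\begin{tabular}{lccc}
\toprule
 & Necessary \cite{LBY} & Sufficient \cite{LBY} & Optimal\\
\midrule
Edge LDP & $n$ & $n\log^{2+\xi}T$ & $n\sqrt L+L$\\
Node LDP & $\sqrt{n_1}$ & $\max\{\sqrt{n_1n_2},n_2\}\log^{2+\xi}(Tn_1n_2)$ & $\sqrt{n_1L}+LH^2$\\
\bottomrule
\end{tabular}
\end{center}
Two questions remain, both for networks too unbalanced for Corollary~\ref{cor:node}. First, Theorem~\ref{thm:low} uses a limit argument and does not say how large $\Delta$ must be. Second, when both $\gamma>H/2$ and $R<H$, our sufficient condition exceeds the necessary one by an additive term of order $LH$.

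\section*{Supplementary material}
\appendix

We use the following Chernoff bound. If $Z$ is a sum of independent variables with values in $[0,u]$, then
\begin{equation}\label{chernoff}
\mP(Z<\E Z/2)\le\exp\{-\E Z/(8u)\}.
\end{equation}
Non-negative deterministic summands of any size are allowed, since they can be split.

\section{Proofs of results in Section~\ref{sec:low}}

Split the time axis into $N=\lfloor T/(3\Delta)\rfloor$ blocks of length $3\Delta$, the last absorbing the remainder. Split each block into three periods. The first has length $\Delta$ and the second has length $2\epsilon$, so the third has length between $\Delta$ and $5\Delta$. An \emph{early} change occurs at the start of period 2, and a \emph{late} change at the start of period 3.

\begin{lemma}\label{lem:block}
Give each block two priors on its row distributions, labelled early and late. Suppose that:

(i) for every node $\alpha$-LDP mechanism acting on a block, the two resulting distributions of its releases have affinity at least $e^{-L/4}$;

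(ii) if the blocks are drawn independently with uniform labels, then with probability at least $1-\beta$ the resulting distribution lies in $\mathcal P$ and has the change points indicated by the labels.

\noindent Then $\mathcal R(\epsilon)>\beta$.
\end{lemma}

\begin{proof}
Since $\int\min(dP,dP')\ge(\int\sqrt{dP\,dP'})^2/2$, the Bayes error for one label is at least $e^{-L/2}/4$. This also holds conditionally on the releases of earlier blocks, which only determine the mechanism used in the current block.

The likelihood of all releases factorises over the blocks. The posterior of the labels is therefore a product, whose $k$th factor depends only on the releases up to block $k$. By successive conditioning, the probability of guessing all labels is at most $(1-e^{-L/2}/4)^N$. As $N\ge T/(6\Delta)$ and $T\ge3\Delta$, some label is wrong with probability at least $1-\exp(-\sqrt\beta/14)>2\beta$.

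On the event in (ii), a successful estimator reveals every label: a block is early exactly when some estimate is at distance less than $\epsilon$ from the start of its second period. The claim follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:low}]
As in \cite{LBY}, let all entries of a row be equal. In each block, draw independent uniform signs $\omega_i$. Row $i$ has mean $\rho/2$ before the early or late change, and mean $\rho/2+\omega_i\kappa_0\rho$ from then until the end of the block. Condition (ii) holds surely.

Let $q=1/(1+e^\alpha)$. Any $\alpha$-LDP channel $(Q_0,Q_1)$ on one bit satisfies $Q_x=(1-q)G_x+qG_{1-x}$, where $G_x=(e^\alpha Q_x-Q_{1-x})/(e^\alpha-1)$ are probability measures; see \cite{KOV}. All releases can thus be simulated from the bits flipped independently with probability $q$. It suffices to check (i) for these flipped bits. Unprivatised data correspond to $q=0$.

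Fix a row, and take expectations under the constant mean $\rho/2$. The likelihood ratio of a flipped post-change bit is $1+\omega_i\zeta_t$, where $\E\zeta_t=0$. Both signs give non-negative ratios, so $|\zeta_t|\le1$. Moreover,
\[
\chi:=\E\zeta_t^2=\frac{\kappa_0^2\rho^2}{s_\alpha+(\rho/2)(1-\rho/2)}\le\frac{4S}{n_1\Delta}.
\]
Let $w_\pm$ and $l_\pm$ be the products of $1\pm\zeta_t$ over periods 2 and 3, respectively. The late and early densities are $F=(l_++l_-)/2$ and $G=(l_+w_++l_-w_-)/2$. By Cauchy--Schwarz and $\sqrt{1+x}\ge1+x/2-x^2/2$,
\[
\E\sqrt{FG}\ge\tfrac12\E(\sqrt{w_+}+\sqrt{w_-})\ge(1-\chi/2)^{2\epsilon}\ge e^{-2\epsilon\chi}.
\]

For a better bound when $\Delta\chi\le1$, write $w_\pm=1+w_{\rm e}\pm w_{\rm o}$, separating the monomials of even and odd degree. These two parts are orthogonal, with $\E w_{\rm e}^2\le\cosh(2\epsilon\chi)-1$ and $\E w_{\rm o}^2\le\sinh(2\epsilon\chi)$. Also,
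\[
\E\frac{(l_+-l_-)^2}{4F}\le\E(\sqrt{l_+}-\sqrt{l_-})^2\le2-2(1-\chi)^{5\Delta}\le10\Delta\chi.
\]
Since $G-F=Fw_{\rm e}+(l_+-l_-)w_{\rm o}/2$, we obtain $\E\{(G-F)^2/F\}\le C\epsilon\Delta\chi^2$. By H\"older's inequality, the affinity is at least $(1+C\epsilon\Delta\chi^2)^{-1/2}$.

Multiplying over the rows, minus the logarithm of the affinity of a block is at most
\[
Cn_1\epsilon\chi\min\{1,\Delta\chi\}\le C'\min\{S/R,\ S^2/(n_1R)\}.
\]
This is at most $L/4$ when $c_0$ is small enough.
\end{proof}

For a positive semidefinite matrix $W$, let $\Gamma(W)$ be the maximum of $\omega^\top W\omega$ over sign vectors $\omega$. Nesterov's theorem \cite{N}, a form of the little Grothendieck inequality, states that $\max\{\tr(WX):X\succeq0,\ X_{jj}=1\}\le\frac\pi2\Gamma(W)$. By semidefinite duality,
\begin{equation}\label{groth}
W\preceq D\quad\text{for some diagonal matrix $D$ with }\tr D\le\tfrac\pi2\Gamma(W).
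\end{equation}
We apply this after a random restriction, a combination that goes back to \cite{BT}.

\begin{lemma}\label{lem:restrict}
Let $\Omega$ contain each index independently with probability $q$, and let $W_\Omega$ be the corresponding principal submatrix of $W\succeq0$. Then $\E\Gamma(W_\Omega)\le2q^2\Gamma(W)+32q\tr W$.
\end{lemma}

\begin{proof}
Write $W$ as the Gram matrix of vectors $v_j$, and let $\xi_j=1\{j\in\Omega\}$. Then
\[
\Gamma(W_\Omega)^{1/2}=\sup_{\|y\|\le1}\sum_j\xi_j|\ip{v_j}y|\le q\,\Gamma(W)^{1/2}+\sup_{\|y\|\le1}\Big|\sum_j(\xi_j-q)|\ip{v_j}y|\Big|.
\]
By symmetrisation and contraction \cite[Lemma 6.3 and Theorem 4.12]{LT}, the last supremum has second moment at most $16\E\|\sum_j\varepsilon_j\xi_jv_j\|^2=16q\tr W$, where the $\varepsilon_j$ are independent uniform signs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
For large $\Delta$ the hypothesis on $S$ forces $\kappa_0\le1/2$. Lemma~\ref{lem:low} therefore suffices whenever $\Psi\lesssim\Phi$. This is so if $H$ is bounded, if $R>e^{H/16}$, or if $\gamma>H/2$ and $R\ge H$. We may thus assume that $H$ exceeds a large absolute constant and that
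\[
R\le e^{H/16},\qquad\gamma\le H/2,\qquad\Phi\le\Psi.
\]
Increasing $\kappa_0$ shrinks $\mathcal P$, so we may take $S=2c_1\Psi$. This number stays fixed as $\Delta\to\infty$. We verify the conditions of Lemma~\ref{lem:block}.

\medskip\noindent\textbf{Step 1: the priors.} Let $p=n_1n_2$. Let $p_*$ be the distribution of a row that is uniform on $\{0,1\}^{n_2}$ with probability $\rho$, and zero otherwise. It has full support, and all its means are $\rho/2$.

Consider the Euclidean space of tuples $h=(h_i)_{i\le n_1}$ of signed measures on $\{0,1\}^{n_2}$, each of total mass zero. The map $Mh=(\sum_xx\,h_i(x))_{i\le n_1}$ is onto $\mathbb R^p$. Fix a linear right inverse $M^+$. Let $\mathcal G$ be the set of powers of $1/2$ in $[e^{-H/4},e^{-H/8}]$, so that $|\mathcal G|\ge H/8$. For a large constant $\lambda$, independent of $\Delta$, draw in each block:
\begin{itemize}
\item $\phi$ uniformly from $\mathcal G$, and independently a set $\Omega\subset\{1,\dots,p\}$ as in Lemma~\ref{lem:restrict} with $q=e^{-\gamma}$;
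\item $\delta\in\mathbb R^p$, vanishing outside $\Omega$, whose entries in $\Omega$ are independent and equal $0,a,-a$ with probabilities $1-\phi,\phi/2,\phi/2$, where $a^2=2Se^\gamma/(n_1\phi)$;
\item independently, $\vartheta_1\sim N(0,\lambda^2I)$ in $\mathbb R^p$ and $\nu_1,\nu_2\sim N(0,\lambda^2I)$ in $\ker M$.
\end{itemize}
Set $\nu_3=0$ and $\vartheta_3=\vartheta_1+\delta$. Set $\vartheta_2=\vartheta_3$ for the early label and $\vartheta_2=\vartheta_1$ for the late label. In period $k$, row $i$ has distribution
\[
p_*+\sigma\Delta^{-1/2}(M^+\vartheta_k+\nu_k)_i.
\]
We condition on the event that, for both labels, these are probability distributions with means at most $\rho$. Its indicator tends to one pointwise as $\Delta\to\infty$.

A jump in $\vartheta$ is large enough for Assumption~\ref{asp} if its squared norm is at least $Sn_2$. Since $\phi e^{-\gamma}p\ge e^{-3H/4}(e^H-e)L\ge16L$, the bound \eqref{chernoff} gives $\mP(\|\delta\|^2<Sn_2)\le e^{-2L}$ before conditioning. The probability that a jump between two blocks is too small tends to zero as $\lambda\to\infty$. As $Ne^{-2L}\le\beta/4$, condition (ii) holds if first $\lambda$ and then $\Delta$ are large.

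\medskip\noindent\textbf{Step 2: a limit experiment.} Suppose that (i) fails for a sequence of mechanisms with $\Delta\to\infty$. We pass to a locally quadratic limit in the manner of \cite{LY}. Disclose $(\phi,\Omega,\vartheta_3)$, which can only decrease the affinity. The releases of period 3 can then be simulated, so we discard them.

Let $\E_*$ denote expectation when all rows have distribution $p_*$. For a given release, let $f(x)$ be the density of $Q_i^{(t)}(\cdot\mid x,\text{past})$ with respect to its $p_*$-mixture, evaluated at the released value. Then
\begin{equation}\label{f}
\sum_xp_*(x)f(x)=1,\qquad\max f\le e^\alpha\min f\le e^\alpha,\qquad\E_*\{f(x)\mid\text{past}\}=1.
\end{equation}
Write $\ip f{h_i}=\sum_xf(x)h_i(x)$. The likelihood ratio of period $k$ at parameter $h$ is $\prod(1+\sigma\Delta^{-1/2}\ip f{h_i})$, the product being over the releases of that period. With sums over the same releases, define
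\[
\ip{U_k}h=\frac\sigma{\sqrt\Delta}\sum\ip f{h_i},\qquad\ip h{\mathcal I_kh}=\frac{\sigma^2}\Delta\sum\ip f{h_i}^2,\qquad\Lambda_k(h)=e^{\ip{U_k}h-\ip h{\mathcal I_kh}/2}.
\]
For fixed $h$, the log-likelihood ratio differs from $\log\Lambda_k(h)$ by at most a deterministic $O(\Delta^{-1/2})$.

The matrices $\mathcal I_k$ are bounded, and the $U_k$ are martingale sums of bounded variance. Along a subsequence, $(U_1,\mathcal I_1,U_2,\mathcal I_2)$ therefore converges in distribution. We use the same symbols for the limit. The likelihood ratios have second moments at most $(1+O(1/\Delta))^{n_1\Delta}$, so they are uniformly integrable. Testing against bounded continuous functions of $(U_1,\mathcal I_1)$ shows that, in the limit,
\[
\E_*\Lambda_1(h)=1,\qquad\E_*\{\Lambda_2(h)\mid U_1,\mathcal I_1\}=1.
\]
The limit is thus a two-stage experiment. One observes $z_1=(U_1,\mathcal I_1)$ with likelihood $\Lambda_1$, and then $z_2=(U_2,\mathcal I_2)$ with conditional likelihood $\Lambda_2$.

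Take an almost surely convergent representation of these statistics. Apply Fatou's lemma first to the integrals over the prior, and then to the integral defining the affinity. It follows that, in the limit experiment with the unconditioned priors and with $(\phi,\Omega,\vartheta_3)$ disclosed, the affinity is at most $e^{-L/4}$. We show that it is at least $e^{-L/8}$.

\medskip\noindent\textbf{Step 3: information about the mean.} Integrating $\nu_k$ out of $\Lambda_k(M^+\vartheta+\nu_k)$ gives a function of the form $\exp(\text{affine}-\vartheta^\top W_k\vartheta/2)$, where
\[
\vartheta^\top W_k\vartheta=\min_{h:Mh=\vartheta}\big\{\ip h{\mathcal I_kh}+\lambda^{-2}\|h-M^+\vartheta\|^2\big\}.
\]
Add to $W_1$ the prior precision $\lambda^{-2}I$ of $\vartheta_1$. With $r_1=1$ and $r_2=1/R$, we claim that, almost surely,
\begin{equation}\label{info}
\Gamma(W_k)\le Ce^\gamma n_1r_k,\qquad\tr W_k\le C(1+\gamma)n_1r_k.
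\end{equation}
We evaluate the expression in braces at finitely many fixed $h$. The terms in $\lambda^{-2}$ are then negligible for large $\lambda$, uniformly over mechanisms. We may also replace each $\ip f{h_i}^2$ by its conditional expectation given the past. Indeed, this changes $\ip h{\mathcal I_kh}$ by a martingale sum of variance $O(1/\Delta)$, which vanishes in the limit.

Given a sign vector $\omega=(\omega_i)_{i\le n_1}$, let $h_i$ be the point mass at $x=(\mathbf1+\omega_i)/2$ minus the point mass at $x'=(\mathbf1-\omega_i)/2$. Then $Mh=\omega$, and by \eqref{f},
\[
\{f(x)-f(x')\}^2\le(e^\alpha-1)(1-e^{-\alpha})\{f(x)+f(x')\}.
\]
The right-hand side has conditional mean $2/s_\alpha=2e^\gamma/\sigma^2$. This proves the first bound in \eqref{info}. The second follows when $\gamma\le1$, since $\tr W\le\Gamma(W)$.

If $\gamma>1$, then $\sigma^2\le2\rho$. Let $h^j(x)=2^{1-n_2}(2x_j-1)$, whose mean vector is the $j$th unit vector. Let $\bar f$ be the uniform average of $f$. Pinsker's inequality and the subadditivity of entropy, applied to the density $f/\bar f$, give
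\[
\sigma^2\sum_{j\le n_2}\ip f{h^j}^2\le16\rho\bar f^2\log(e^\alpha/\bar f)\le16(2+\gamma)\bar f.
\]
The last step uses $\rho\bar f\le1$ and $\rho e^\alpha\le2e^\gamma$. Since $\bar f$ has conditional mean one, \eqref{info} follows.

\medskip\noindent\textbf{Step 4: reduction to independent coordinates.} The vectors $\vartheta_1,\vartheta_2,\vartheta_3$ agree outside $\Omega$. Append $\Omega$ and these common values to $z_1$, and from now on consider only the coordinates in $\Omega$.

By \eqref{groth}, there are diagonal matrices $D_1=\operatorname{diag}(u_j)$ and $D_2=\operatorname{diag}(v_j)$ such that
\[
D_k\succ(W_k)_\Omega,\qquad\tr D_k\le\tfrac\pi2\Gamma((W_k)_\Omega)+e^{-\gamma}r_k.
\]
Taking the first suitable matrix in an enumeration of the rational ones makes $D_k$ a measurable function of $(W_k)_\Omega$. Append to $z_k$ a further observation from $N(\vartheta_k,\{D_k-(W_k)_\Omega\}^{-1})$. This can only decrease the affinity.

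The posterior of $\vartheta_1$ given $z_1$ is now a product $\prod_jg_{1j}$ of Gaussian densities with precisions $u_j$. The conditional likelihood of $z_2$, as a function of $\vartheta_2$, is proportional to a product $\prod_jg_{2j}$ of Gaussian densities with precisions $v_j$.

Write $z=(z_1,z_2)$, and let $t_j$ be the coordinates of $\vartheta_3$. Let $\mP_0$ be the distribution of $(z,\vartheta_3)$ when $\delta=0$. It does not depend on $\phi$. Under $\mP_0$, the variable $t_j$ has density $g_{1j}$ given $z_1$. Given $z$, the $t_j$ are independent, with densities proportional to $g_{1j}g_{2j}$. Moreover, $\Omega$ is independent of $(W_1,W_2)$. The variables $x_j=\phi a^2u_j$ and $y_j=\phi a^2v_j$ do not depend on $\phi$, and Lemma~\ref{lem:restrict} and \eqref{info} give
\begin{equation}\label{budget}
\E_0\sum_jx_j\le\bar S,\qquad\E_0\sum_jy_j\le\bar S/R,\qquad\text{where }\bar S=C(1+\gamma)S.
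\end{equation}

\medskip\noindent\textbf{Step 5: the affinity at one sparsity level.} Given $\phi$, the early and late densities with respect to $\mP_0$ are $\prod_jF_j$ and $\prod_jF_j'$, where
\[
F_j=\E_\delta\frac{g_{1j}(t_j-\delta_j)}{g_{1j}(t_j)},\qquad F_j'=\E_\delta\frac{(g_{1j}g_{2j})(t_j-\delta_j)}{(g_{1j}g_{2j})(t_j)}.
\]
Their affinity is $\mathcal A_\phi=\E_0\prod_jb_j$, with $b_j=\E_0\{(F_jF_j')^{1/2}\mid z\}$. By Jensen's inequality, $-\log\mathcal A_\phi\le\E_0\sum_j(-\log b_j)$. We bound the summands in two ways.

First, Cauchy--Schwarz over $\delta_j$ and a translation of $t_j$ give
\[
b_j\ge\E_0\Big[\E_\delta\sqrt{g_{2j}(t_j+\delta_j)/g_{2j}(t_j)}\Bigm|z\Big]\ge1-\phi+\phi e^{-a^2v_j/4}.
\]
The last step is the arithmetic--geometric mean inequality over $\delta_j=\pm a$. Hence
\begin{equation}\label{first}
-\log b_j\le2\min\{\phi,y_j\}.
\end{equation}

Second, let $\mathcal K(x)=-\E\log\{1-\phi+\phi e^{-x/2}\cosh(\sqrt xZ)\}$, with $Z$ standard normal. Clearly $\mathcal K(x)\le2\phi$. The inequality $-\log(1+y)\le-y+y^2$ for $y\ge-1/2$ also gives $\mathcal K(x)\le\phi^2(\cosh x-1)$. For $x\le H/16$ this is at most $\phi^{3/2}x$, because $e^x\le\phi^{-1/2}$. By Jensen's inequality and the conditional distributions in Step 4,
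\[
\E_0(-\log b_j\mid z_1)\le\tfrac12\mathcal K(a^2u_j)+\tfrac12\E_0\{\mathcal K(a^2u_j+a^2v_j)\mid z_1\}.
\]
Use this bound on the event $\{a^2u_j\le H/32\}$, which is determined by $z_1$, and use \eqref{first} on its complement. We obtain
\begin{equation}\label{onephi}
-\log\mathcal A_\phi\le\E_0\sum_j\Big[\sqrt\phi\,(x_j+y_j)+\phi\,1\Big\{\phi<\frac{32y_j}H\Big\}+2\min\{\phi,y_j\}\,1\Big\{\phi<\frac{32x_j}H\Big\}\Big].
\end{equation}

\medskip\noindent\textbf{Step 6: summing over sparsity levels.} The sum over $\phi\in\mathcal G$ of the bracket in \eqref{onephi} is at most
\[
C\Big\{e^{-H/16}(x_j+y_j)+\frac{y_j}H+y_j\log\Big(1+\frac{x_j}{Hy_j}\Big)\Big\}.
\]
The function $(x,y)\mapsto y\log\{1+x/(Hy)\}$ is concave, homogeneous of degree one and increasing in both arguments. Thus \eqref{budget} yields
\[
\sum_{\phi\in\mathcal G}-\log\mathcal A_\phi\le C\bar S\Big\{e^{-H/16}+\frac1{RH}+\frac{\log(1+R/H)}R\Big\}\le C'\bar S\,\frac{\log(1+R/H)}R.
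\]
Here we used $R\le e^{H/16}$ and $R^{-1}\log(1+R/H)\ge1/(R+H)$. Since $S=2c_1\Psi$ and $1+\gamma\le H$, the right-hand side is at most $Cc_1LH$. As $|\mathcal G|\ge H/8$, the affinity $|\mathcal G|^{-1}\sum_\phi\mathcal A_\phi$ is at least $e^{-8Cc_1L}$. For small $c_1$ this exceeds $e^{-L/8}$, contradicting Step 2. Hence (i) holds for all large $\Delta$.
\end{proof}

\section{Proofs of results in Section~\ref{sec:up}}

Except in Lemma~\ref{lem:design}, we condition on the lists of cells. The contributions to $Y$ of different pairs $(i,t)$ are then independent. Let $\mu(t)=\E Y(t)$. If cell $c$ points to entry $(i,j)$, then $\mu_c(t)=\sqrt{\pi_c}\,\Theta_{ij}(t)/(C_*\sigma)$. At a change point $\eta$, write $d=\mu(\eta)-\mu(\eta-1)$, so that $|d_c|\le B_c$. Let $d^0$ be the restriction of $d$ to level $0$, and put $E=S/(C_*^2\Delta)$.

Call the lists \emph{good} for $\eta$ if at least one of the following holds.
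\begin{enumerate}
\item[(a)] $\|d^0\|^2\ge E/8$.
\item[(b)] There is a set $\mathcal C$ of cells, with load at most $2$ in each row, such that $\sum_{c\in\mathcal C}d_c^2\ge bE/(24J)$ and $d_c^2\ge bE/(64JLr)$ for every $c\in\mathcal C$.
\end{enumerate}
The three lemmas used in the next proof are proved in Section~\ref{sec:prob}.

\begin{proof}[Proof of Theorem~\ref{thm:up}]
By Lemma~\ref{lem:design}, the lists are good for all change points, except with probability $(T/\Delta)e^{-2L}$. Fix such lists. Let $I$ be one of the intervals $I_k$ or $I_k^+$. Then $I^+$ has length at most $9\ell<\Delta$, so it contains at most one change point.

\medskip\noindent\textbf{Step 1: uniform control of the noise.} Let $\xi_\pm=\bar Y_\pm-\E\bar Y_\pm$. For admissible $w$, Lemma~\ref{lem:mgf} applied to $w/32$ gives
\[
\mP\big(\ip w{\xi_\pm}>\|w\|^2/16+96L/\ell\big)\le\exp(-\ell\|w\|^2/1024-3L).
\]
There are at most $4n_1n_2\le4Le^H$ cells. Hence
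\[
\sum_{w\in\mathcal W}e^{-\ell\|w\|^2/1024}\le\Big(1+2\sum_{k\ge0}e^{-4^{k+1}H}\Big)^{4Le^H}\le e^L.
\]
The vector $w^0$ is admissible and independent of $\xi_\pm$. So, except with probability $8e^{-2L}$,
\begin{equation}\label{dev}
|\ip w{\xi_\pm}|\le\|w\|^2/16+96L/\ell\qquad\text{for all }w\in\mathcal W\cup\{w^0\}.
\end{equation}
If $I^+$ contains no change point, this implies $V_I\le192L/\ell$.

\medskip\noindent\textbf{Step 2: detection.} Suppose that $I$ contains a change point $\eta$. We claim that, except with probability $2e^{-2L}$,
\begin{equation}\label{gain}
\max_{w\in\mathcal W\cup\{w^0\}}\{\ip wd-\|w\|^2\}\ge1000L/\epsilon.
\end{equation}

In case (a), condition \eqref{snr} gives $\theta S\ge C_0LR/16$ and, for large $C_0$, $\ell\|d^0\|^2\ge256L$. Also $n_1\theta^2\le LR$ and $\ell\ge\Delta/40$. By Lemma~\ref{lem:dense}, the value at $w^0$ is at least $\{C_0/(512C_*^2)-C\}L/\epsilon$, which proves \eqref{gain}.

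For case (b), note that $J\le1+2H/\log r$, that $b\ge\min\{J,(1+\gamma)/3\}$, and that $R\le rH\le R+2H$. Considering $R\ge H$ and $R<H$ separately gives $rH/\log r\lesssim R/\log(1+R/H)$. Since $\Psi\ge LH$, it follows that
\begin{equation}\label{levels}
(J/b)LrH\lesssim LR+\Psi\le S/C_0.
\end{equation}
For large $C_0$ we therefore have $|d_c|\ge2\tau$ on $\mathcal C$. So there is $w\in\mathcal W$, supported on $\mathcal C$, with $w_c/d_c\in(1/4,1/2]$ for $c\in\mathcal C$. For this vector,
\[
\ip wd-\|w\|^2\ge\frac3{16}\sum_{c\in\mathcal C}d_c^2\ge\frac{bE}{128J}.
\]
Now \eqref{gain} follows from \eqref{levels} and $rH\ge R$.

As $\epsilon\le\ell$, the bounds \eqref{dev} and \eqref{gain} give $V_I\ge800L/\epsilon>192L/\ell$.

\medskip\noindent\textbf{Step 3: localisation.} Still assuming $\eta\in I=[t_0,t_1]$, condition on the data outside $[t_0,t_1)$, and suppose that \eqref{dev} and \eqref{gain} hold. The variables $G_t=\ip{\widehat w}{Y(t)-(\bar Y_++\bar Y_-)/2}$, $t_0\le t<t_1$, are then independent. For $t\ge\eta$,
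\[
\E G_t=\tfrac12\ip{\widehat w}D-\ip{\widehat w}{\xi_+}=\tfrac12V_I+\tfrac14\|\widehat w\|^2-\ip{\widehat w}{\xi_+}\ge\tfrac18\|\widehat w\|^2+16L/\epsilon.
\]
Lemma~\ref{lem:mgf} then gives $\E e^{-G_t/8}\le e^{-2L/\epsilon}$. Therefore
\[
\exp\Big(\frac{2Lk}\epsilon-\frac18\sum_{t=\eta}^{\eta+k-1}G_t\Big),\qquad0\le k\le t_1-\eta,
\]
is a non-negative supermartingale starting at one. If $\widehat\eta_I\ge\eta+\epsilon$, the sum is non-positive for some $k\ge\epsilon$, so the supermartingale reaches $e^{2L}$. By the maximal inequality, this has probability at most $e^{-2L}$. The event $\widehat\eta_I\le\eta-\epsilon$ is treated in the same way, with time reversed.

\medskip\noindent\textbf{Step 4: conclusion.} There are at most $80T/\Delta$ intervals $I$, each with exceptional probability at most $12e^{-2L}$. Including the lists, the total is at most $961(T/\Delta)e^{-2L}=961\beta e^{-L}<\beta/2$.

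Outside these events, every recorded point is at distance less than $\epsilon$ from a change point, by Steps 1 and 3. Every change point lies in some $I_k$ and hence produces a recorded point, by Step 2. Points recorded for the same change point are less than $2\epsilon<\Delta/2$ apart. Points recorded for different change points are more than $\Delta-2\epsilon>\Delta/2$ apart. The output therefore contains exactly one point for each change point.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:node}]
Let $x=e+n_1/L$, so that $H\le C_a\log x$. If $R\ge\sqrt x$, then $H/\log(1+R/H)$ is bounded in terms of $a$. Otherwise,
\[
\Psi\le LH(R+H)\le2LH^2x^{1/4}\sqrt R\le C_a'L\sqrt{xR}.
\]
In both cases $\Psi/\Phi$ is bounded in terms of $a$. Since $\epsilon^*/\epsilon=LR/S+n_1LR/S^2$, the claims follow from Theorem~\ref{thm:up} and Lemma~\ref{lem:low}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:edge}]
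Take $n_1=n(n+1)/2$ and $n_2=1$. The upper triangle carries at least half of each squared jump, so the upper bound applies with $\kappa_0/\sqrt2$ in place of $\kappa_0$. In the proof of Lemma~\ref{lem:low}, every entry changes by $\pm\kappa_0\rho$. The symmetric matrices therefore have jumps of norm exactly $\kappa_0\rho n$, and the lower bound applies too.
\end{proof}

\subsection{Probability bounds}\label{sec:prob}

\begin{lemma}\label{lem:mgf}
For a sufficiently large absolute constant $C_*$, every admissible $w$ satisfies
\[
\E\exp\ip w{Y(t)-\mu(t)}\le\exp\|w\|^2.
\]
\end{lemma}

\begin{proof}
For $k\le b$, put $y=2^{k-1}/(e^\alpha-1)$. Given the raw bit, the value $X$ is unbiased and has variance $y(1+y)\le4^{b-1}s_\alpha\le\sigma^2$. Also $|X|\le1+y$. Hence $\E X^2\le2\sigma^2$ for each selected cell, and $\rho|X|\le2\sigma^2$.

Fix a row $i$, and let $w_{(i)}$ be the part of $w$ in that row. The contribution of the row to $\ip w{Y(t)}$ is $U=\sum_lU_l$, with one term for each selection. These terms satisfy
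\[
|U_l|\le2/C_*^2\le1,\qquad\E\sum_lU_l^2\le2\|w_{(i)}\|^2/C_*^2.
\]
If $N$ selections fall in the support of $w$, then $U^2e^{|U|}\le Ne^N\sum_lU_l^2$.

On heads, $N\le1$. On tails, each selection falls in the support with probability at most $2/J\le2/b$. The number $N_l$ of such selections other than the $l$th is then independent of $U_l$, and $\E\{(1+N_l)e^{1+N_l}\}\le C$. As $N\le1+N_l$, we get $\E(U^2e^{|U|})\le2C\|w_{(i)}\|^2/C_*^2\le\|w_{(i)}\|^2$ for large $C_*$.

The inequality $e^U\le1+U+U^2e^{|U|}$ now gives $\E e^{U-\E U}\le\exp\|w_{(i)}\|^2$. Multiply over the rows.
\end{proof}

\begin{lemma}\label{lem:design}
The lists are good for any given change point with probability at least $1-e^{-2L}$.
\end{lemma}

\begin{proof}
Let $a_{ij}$ be the squared jump of $\Theta_{ij}$ divided by $C_*^2\sigma^2$, so that $n_2^{-1}\sum_{i,j}a_{ij}\ge E$. Write $a_c$ for the value at the entry to which $c$ points. Then $d_c^2=\pi_ca_c$. Put $u=E/(32L)$.

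Suppose first that the entries with $a_{ij}\le mu$ contribute at least $E/2$ to $n_2^{-1}\sum a_{ij}$. Then $m=1$, for otherwise their contribution is at most $n_1mu\le E/32$. Apply \eqref{chernoff} to the sum of $a_c1\{a_c\le u\}$ over level $0$. It is at least $E/4$ with probability at least $1-e^{-2L}$, which gives (a).

Otherwise, the entries with $a_{ij}>mu$ contribute at least $E/2$. Put such an entry in class $h<J$ if $mr^{h-1}u<a_{ij}\le mr^hu$, and in class $J$ if $a_{ij}>mr^{J-1}u$. Call a cell at level $h\ge1$ \emph{matched} if it points to an entry of class $h$, and give it weight $a_c/m_h$. Every such weight exceeds $u/r$. The weights at levels below $J$ are at most $u$, and those at level $J$ are deterministic. The total weight has mean at least $E/2$. By \eqref{chernoff}, it is at least $E/4$ with probability at least $1-e^{-2L}$.

In each row, keep the matched cells level by level from $J$ downwards. Stop after the first level $h$, if there is one, at which the accumulated load is at least one. The load kept is at most $2$. If we stop, the weight kept is at least $mr^{h-1}u$, while the weight discarded is at most $\sum_{h'<h}mr^{h'}u\le2mr^{h-1}u$. The set $\mathcal C$ of kept cells therefore has total weight at least $E/12$. Since $d_c^2$ is $b/(2J)$ times the weight of $c$, (b) follows.
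\end{proof}

\begin{lemma}\label{lem:dense}
Suppose that $\eta\in I$ is the only change point in $I^+$, and that $\ell\|d^0\|^2\ge256L$. With probability at least $1-2e^{-2L}$,
\[
\ip{w^0}d-\|w^0\|^2\ge\theta\|d^0\|^2/4-C(n_1\theta^2+L)/\ell.
\]
\end{lemma}

\begin{proof}
We work at level $0$, where the $B_c$ have a common value $B$. The errors $\xi_c=D_c'-d_c$ are independent, since they come from different rows. Let $\psi(x)=\min\{x^2,B|x|\}$.

If $w$ is $x$ clipped to $[-B,B]$, then $wd_c-w^2\ge xd_c-\psi(x)$, because $|d_c|\le B$. Using $\psi(x+y)\le4\psi(x)+4\psi(y)$ and $\theta\le1/16$, we obtain
\begin{equation}\label{densedec}
\ip{w^0}d-\|w^0\|^2\ge\frac\theta2\|d^0\|^2+\theta\ip{d^0}\xi-4\sum_c\psi(\theta\xi_c).
\end{equation}
By Lemma~\ref{lem:mgf}, $\E e^{\ell\ip w\xi}\le e^{2\ell\|w\|^2}$ whenever all $|w_c|\le B$. Taking $w=-d^0/16$ shows that $\ip{d^0}\xi\ge-\|d^0\|^2/4$, except with probability $e^{-\ell\|d^0\|^2/128}\le e^{-2L}$.

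For the last term in \eqref{densedec}, let $\zeta=\sqrt\ell\,\xi_c$, $\bar B=\sqrt\ell B$ and $Z=\min\{\zeta^2,\bar B|\zeta|\}$. Then $\E e^{s\zeta}\le e^{2s^2}$ for $|s|\le\bar B$, and so $\mP(Z>y)\le2e^{-y/8}$.

We claim that $\E(\zeta^2e^{Z/16})\le C$. If $\bar B\ge1$, this follows from $\zeta^2\le Z+Z^2$. If $\bar B<1$, it follows from
\[
\E(\zeta^2e^{\bar B|\zeta|/16})\le C\bar B^{-2}\,\E\{\cosh(\bar B\zeta)-1\}\le C\bar B^{-2}(e^{2\bar B^2}-1).
\]
Since $\ell\psi(\theta\xi_c)\le\min\{\theta^2\zeta^2,Z/16\}$ and $e^y\le1+ye^y$, we get $\E e^{\ell\psi(\theta\xi_c)}\le1+C\theta^2$. By independence and Markov's inequality, $\ell\sum_c\psi(\theta\xi_c)\le Cn_1\theta^2+2L$, except with probability $e^{-2L}$. Substituting both bounds in \eqref{densedec} completes the proof.
\end{proof}

\end{document}
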